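\documentclass[leqno]{amsproc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\e{\varepsilon}
\def\one{{\mathbf 1}}
\def\K{{\mathcal K}}
\def\V{{\mathcal V}}
\DeclareMathOperator{\dist}{dist}

\title[The order of the Bishop-Phelps-Bollob\'as modulus]{The exact order of the Bishop-Phelps-Bollob\'as modulus of $(\ell_\infty^n,L_1(\mu))$ and some applications to operators on $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of the best function in the Bishop-Phelps-Bollob\'as property for the real pair $(\ell_\infty^n,L_1(\mu))$. If $L_1(\mu)$ is infinite-dimensional, $\e$ is small and $n\ge\e^{-100}$, it lies between $\exp(-C\e^{-2}\log^2n)$ and $\exp(-c\e^{-2}\log^2n)$, with absolute constants. The second bound holds for every real Banach lattice with no nontrivial upper estimate. Hence a real Banach lattice $Y$ of finite cotype has an equivalent lattice norm for which $(c_0,Y)$ has the property if and only if it is superreflexive. For both scalar fields, we also characterize the Lebesgue-Bochner spaces $Y$ such that $(c_0,Y)$ has the property, and we prove that $(C_0(L),Y)$ has it for every finite-dimensional $Y$.
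\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Bishop and Phelps \cite{BP}, every continuous functional on a Banach space is a limit of functionals that attain their norm. Lindenstrauss \cite{Lin} found that this fails for operators, although it remains true under suitable assumptions on the domain or the range. Bollob\'as \cite{Bol} showed that in the scalar case one can approximate both the functional and a point where it almost attains its norm.

We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and the dual of a Banach space $X$, and $L(X,Y)$ for the space of bounded operators from $X$ to $Y$. The operator version of the result of Bollob\'as was formulated by Acosta, Aron, Garc\'ia and Maestre \cite{AAGM}. We state it with the notation of \cite{ACKLM}.

\begin{definition}\label{def-BPB}
For $0<\e<1$, the \emph{modulus} $\eta(X,Y)(\e)$ is the supremum of the numbers $\eta\in[0,1]$ with the following property. Whenever $T\in S_{L(X,Y)}$ and $x_0\in S_X$ satisfy $\|Tx_0\|>1-\eta$, there are $S\in S_{L(X,Y)}$ and $u\in S_X$ such that
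$$
\|Su\|=1,\qquad \|u-x_0\|<\e\qquad\text{and}\qquad\|S-T\|<\e.
$$
The pair $(X,Y)$ has the \emph{Bishop-Phelps-Bollob\'as property for operators} (BPBp) if its modulus is positive for every $\e$.
\end{definition}

The BPBp holds when both spaces are finite-dimensional, and also when $Y$ has property $\beta$ of Lindenstrauss \cite[Proposition 2.4 and Theorem 2.2]{AAGM}. Kim proved it for $(c_0,Y)$ when $Y$ is uniformly convex \cite[Corollary 2.6]{Kim}. In the complex case, Acosta proved it for $(C_0(L),Y)$ when $Y$ is $\C$-uniformly convex, which covers $Y=L_1(\mu)$ \cite[Theorem 2.4]{Ac}. Further ranges for $c_0$, including some two-dimensional spaces that are neither polyhedral nor strictly convex, appear in \cite{AGKM}. The domain $c_0$ is tied to the spaces $\ell_\infty^n$ by the inequality
\begin{equation}\label{eq-c0}
\eta(c_0,Y)\le\eta(\ell_\infty^n,Y)
\end{equation}
of \cite[Theorem 2.1]{ACKLM}.

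After the case $n=4$ was treated in \cite{ADS}, Acosta and D\'avila \cite{AD} characterized, for each $n$, the real spaces $Y$ such that $(\ell_\infty^n,Y)$ has the BPBp. Their main example is $Y=L_1(\mu)$, and their induction bounds the modulus from below by $\e^42^{-O(n^2)}$. Two problems motivate those papers. The first is the dependence of this modulus on $n$, which decides whether the real pair $(c_0,\ell_1)$ has the BPBp (a question stated in \cite{Ac} and recalled in \cite{KLMR}). The second is to describe the spaces $Y$ for which $(c_0,Y)$ has the BPBp.

Our main result, Theorem \ref{teo-main}, gives the order of the modulus in both variables. For infinite-dimensional real $L_1(\mu)$, small $\e$ and $n\ge\e^{-100}$,
$$
\log\frac1{\eta(\ell_\infty^n,L_1(\mu))(\e)}\asymp\frac{\log^2n}{\e^2},
$$
with absolute constants. So the modulus is much larger than the bound of \cite{AD}, but it decays faster than any power of $n$. The lower bound for the modulus is proved in Section 2 and the upper bound in Section 3. The latter holds for every real Banach lattice with no nontrivial upper estimate (Theorem \ref{teo-lattice}). By \eqref{eq-c0}, for no such lattice does $(c_0,Y)$ have the BPBp; the space $\ell_1$ is one instance.

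In Section 4 we solve the second problem for three classes of spaces. Among real Banach lattices of finite cotype, the property characterizes superreflexivity up to lattice renorming (Corollary \ref{cor-super}). Among the spaces $L_p(\mu,Y)$, the sufficient conditions of Kim and Acosta are also necessary (Theorem \ref{teo-Bochner}). Finally, every finite-dimensional range has the property (Theorem \ref{teo-finite}). We do not obtain a characterization for arbitrary Banach spaces.

Let us describe the main ideas and their origin. For the lower bound, we dualize the problem and apply the empirical method of Maurey \cite{Pi}. About $\e^{-2}\log n$ samples are needed and each of them costs a factor of order $n$, which explains the exponent. For the upper bound, we build an operator for which this cost cannot be avoided. It comes from a signed density whose small marginals are bounded in $L_1$, composed with the index function. This device is borrowed from lower bounds for linear programs \cite{CLRS,KMR}. We analyze it by the sunflower argument of Erd\H{o}s and Rado \cite{ER}; sunflowers were used for the index function in \cite{LMMPZ}. We also need a variant of the theorem of Friedgut, Kalai and Naor \cite{FKN}. The required forms of these tools are proved below.

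Scalars are real in Sections 2 and 3. We write $[n]=\{1,\dots,n\}$, $t_\pm=\max\{\pm t,0\}$, and $\one_A$ for the indicator of $A$. We use Hoeffding's inequality: an average of $m$ independent variables with values in an interval of length $L$ exceeds its mean by $t$ with probability at most $\exp(-2mt^2/L^2)$. We also use the associated maximal inequality
\begin{equation}\label{eq-max}
\E\Bigl\|\frac1k\sum_{l=1}^k(b_l-\E b_l)\Bigr\|_\infty\le\sqrt{\frac{2\log(2n)}k},
\end{equation}
valid for independent random vectors $b_1,\dots,b_k$ in $[-1,1]^n$.

\section{A lower bound for the modulus of the pair $(\ell_\infty^n,L_1(\mu))$}

In this section we estimate the distance from an operator to the cone of operators that attain their norm on a given face of the cube. The bound for the modulus follows at once.

\begin{notation}
Let $m,n$ be positive integers and let $A\subset[n]$ be nonempty. For $T\in L(\ell_\infty^n,\ell_1^m)$ and an $n\times m$ matrix $M$, put
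$$
\langle T,M\rangle=\sum_{i,\omega}Te_i(\omega)M(i,\omega).
$$
Under this pairing, the dual unit ball is the convex hull of the matrices $x\otimes y$, where $x$ and $y$ are vectors of signs. We define
$$
M_0=\one_A\otimes\one\qquad\text{and}\qquad\K=\{S\in L(\ell_\infty^n,\ell_1^m):\|S\|=\langle S,M_0\rangle\}.
$$
\end{notation}

\begin{lemma}\label{le-face}
Assume that $\|T\|\le1$ and $\langle T,M_0\rangle\ge1-\eta$. Put $g=T\one_A$. If $z$ vanishes on $A$ and $h_z=(\|z\|g+Tz)_-$, then
$$
|\langle T,z\otimes\one\rangle|\le\eta\|z\|,\qquad\|h_z\|_1\le\eta\|z\|\qquad\text{and}\qquad\|g_-\|_1\le\eta.
$$
\end{lemma}

\begin{proof}
Let $\|z\|\le1$. The first inequality follows from $\langle T,(\one_A\pm z)\otimes\one\rangle\le1$. Thus $g+Tz$ has norm at most $1$ and the sum of its coordinates is at least $1-2\eta$. Its negative part therefore has norm at most $\eta$. Now take $z=0$ and $\|z\|=1$, and use homogeneity.
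\end{proof}

\begin{proposition}\label{pro-dist}
If $\|T\|\le1$ and $\langle T,M_0\rangle\ge1-\eta$, then for every positive integer $k$
$$
\dist(T,\K)\le4\sqrt{\frac{2\log(2n)}k}+7(2n)^k\eta.
$$
\end{proposition}

\begin{proof}
The cone $\K$ is defined by the finitely many inequalities $\langle S,x\otimes y-M_0\rangle\le0$. Its polar is therefore generated by the matrices $x\otimes y-M_0$. By the Hahn-Banach theorem, it suffices to bound $\langle T,M\rangle$ when
\begin{equation}\label{eq-M}
M=\int(x\otimes y-M_0)\,d\lambda=\int x\otimes y\,d\lambda_0.
\end{equation}
Here $\lambda$ is a positive measure and $\lambda_0$ is a probability, both on the finite set of pairs of sign vectors. The entries of $M$ lie in $[-1,1]$, but we have no bound for the mass of $\lambda$.

Fix $a_0\in A$. Since $x\otimes y=(-x)\otimes(-y)$, we may assume that $x(a_0)=1$ on the support of $\lambda$. Put $F_\omega=\{y(\omega)=-1\}$. For $a\in A$ we have $M(a,\omega)=-2\lambda\{x(a)\ne y(\omega)\}$. Hence
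$$
\lambda(F_\omega)\le\tfrac12,\qquad\lambda\{x(a)=-1\}\le\lambda\{x(a)\ne y(\omega)\}+\lambda(F_\omega)\le1.
$$
So the set $I=\{x(a)=-1\text{ for some }a\in A\}$ satisfies $\lambda(I)\le n$. Write $x'=x\one_{[n]\setminus A}$ and
$$
f=\int x'\,d\lambda,\qquad t_\omega=\lambda(F_\omega\setminus I),\qquad w_\omega=\int_{F_\omega\setminus I}x'\,d\lambda.
$$
Then $\|w_\omega\|\le t_\omega\le\frac12$. The rows of \eqref{eq-M} outside $A$ give
$$
\int y(\omega)x'\,d\lambda_0=f-2\int_{F_\omega}x'\,d\lambda.
$$
Consequently $\|f\|\le2$ and
\begin{equation}\label{eq-w}
w_\omega=\frac f2-\frac12\int y(\omega)x'\,d\lambda_0-\int_{F_\omega\cap I}x'\,d\lambda.
\end{equation}

Outside $I$ we have $x\otimes y-M_0=x'\otimes\one-2(\one_A+x')\otimes\one_{\{y=-1\}}$. Moreover $\|\int_{I^c}x'\,d\lambda\|\le n+2$. We split the first integral in \eqref{eq-M} over $I$ and its complement. By Lemma \ref{le-face},
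\begin{equation}\label{eq-split}
\langle T,M\rangle\le n\eta+(n+2)\eta-2\sum_\omega\bigl(t_\omega g(\omega)+Tw_\omega(\omega)\bigr).
\end{equation}

Formula \eqref{eq-w} expresses $w_\omega$ as $\int b\,d\nu_\omega(b)$, where $\nu_\omega$ is a positive measure on the vectors of $B_{\ell_\infty^n}$ that vanish on $A$. Its mass lies between $\frac32$ and $2$, and we add an atom at $0$ to make it exactly $2$. All the measures $\nu_\omega$ are dominated by a single measure $\nu$. Namely, $\nu$ is the sum of $\delta_{f/2}$, $\frac12\delta_0$, the images of $\frac12\lambda_0$ under $x'$ and under $-x'$, and the image of $\lambda|_I$ under $-x'$. Its mass is at most $n+\frac52\le4n$.

Let $b_1,\dots,b_k$ be independent with law $\nu_\omega/2$, write $\E_\omega$ for the expectation, and put $Z=\frac2k\sum_lb_l$. Then $\|Z\|\le2$ and $\E_\omega Z=w_\omega$. By \eqref{eq-max},
$$
-\tfrac12\le\E_\omega\|Z\|-t_\omega\le\gamma:=2\sqrt{2\log(2n)/k}.
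$$
Since $-TZ\le\|Z\|g+h_Z$, another application of Lemma \ref{le-face} gives
\begin{align*}
-\sum_\omega\bigl(t_\omega g(\omega)+Tw_\omega(\omega)\bigr)
&\le\sum_\omega(\E_\omega\|Z\|-t_\omega)g(\omega)+\sum_\omega\E_\omega h_Z(\omega)\\
&\le\gamma+\frac\eta2+\int\|h_Z\|_1\,d(\nu/2)^{\otimes k}\\
&\le\gamma+\frac\eta2+2(2n)^k\eta.
\end{align*}
Substituting in \eqref{eq-split} and using $2n+3\le3(2n)^k$ completes the proof.
\end{proof}

\begin{theorem}\label{teo-lower}
There is an absolute constant $C$ such that, for every positive measure $\mu$, every $n$ and every $0<\e<1$,
$$
\eta(\ell_\infty^n,L_1(\mu))(\e)\ge\exp\bigl(-C\e^{-2}\log^2(2n)\bigr).
$$
\end{theorem}

\begin{proof}
Put $k=\lceil2^{11}\e^{-2}\log(2n)\rceil$ and $\eta=\e^2(2n)^{-k}/200$. It suffices to show that $\eta$ is admissible in Definition \ref{def-BPB}. Let $T$ and $x_0$ have norm one, with $\|Tx_0\|>1-\eta$. Approximate the functions $Te_i$ by simple functions and normalize. After a perturbation of norm less than $\e/2$, we may thus assume that $T$ takes values in an isometric copy of some $\ell_1^m$. Changing signs of coordinates, we may also assume that $x_0\ge0$ and $Tx_0\ge0$.

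Let $c_i=\langle T,e_i\otimes\one\rangle$ and $A=\{i:x_0(i)>1-\e\}$. Since $\sum|c_i|\le1$ and $\sum c_ix_0(i)>1-\eta$, we have $\sum(|c_i|-c_ix_0(i))<\eta$. Hence $\sum_{i\notin A}|c_i|\le\eta/\e$ and $\sum(c_i)_-\le\eta$. It follows that
$$
\langle T,M_0\rangle=\sum_{i\in A}c_ix_0(i)+\sum_{i\in A}c_i(1-x_0(i))\ge1-\frac{3\eta}\e.
$$
By Proposition \ref{pro-dist}, $\dist(T,\K)\le\e/8+21\e/200<\e/4$. After normalizing we obtain $S\in\K$ with $\|S\|=1$ and $\|S-T\|<\e/2$. Let $u$ be equal to $1$ on $A$ and to $x_0$ elsewhere. Then $\|u-x_0\|<\e$. Lemma \ref{le-face}, applied to $S$ with $\eta=0$, gives $\langle S,u\otimes\one\rangle=1$. So $\|Su\|=1$.
\end{proof}

\begin{remark}
At the vertices of the cube there is no dependence on $n$. If $A=[n]$, then $M_0$ is the unit for the entrywise product, and the dual norm is submultiplicative. We can then use the exponential, as in the theory of numerical ranges \cite{BD}. Let $M$ be as in \eqref{eq-M} and $0<t\le1$. Expanding $\exp(t\int x\otimes y\,d\lambda)$ shows that $\exp(tM)$ is a convex combination of matrices $x\otimes y$. Hence $1\ge\langle T,\exp(tM)\rangle\ge1-\eta+t\langle T,M\rangle-t^2$, and so $\dist(T,\K)\le2\sqrt\eta$ for $\eta\le1$.
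\end{remark}

\section{The exact order of the modulus and an upper bound for Banach lattices}

We now show that Theorem \ref{teo-lower} is optimal up to the constant in the exponent. Three lemmas prepare the construction of the extremal operator, which is carried out in Proposition \ref{pro-T}.

\begin{notation}\label{not-par}
Let $0<\e\le\e_0$, where $\e_0$ is a sufficiently small absolute constant, and let $N\ge\e^{-20}$ be an integer. In particular, $N$ is larger than any absolute constant that we need. With $K=3\cdot10^{12}$, put
$$
\rho=10^6\e,\qquad k=\lceil2\e^{-2}\log(2N)\rceil,\qquad\Lambda=N^{1/8},\qquad r=\lceil N^{1/4}\rceil,
$$
$$
d=\Bigl\lfloor\frac{\log N}{40\log(40K)}\Bigr\rfloor,\qquad D=\Bigl\lfloor\frac d{3\rho^2}\Bigr\rfloor,\qquad\kappa=N^{1/8-D/6}.
$$
Then $\rho\le\frac12$, $k\rho^2\le K\log N$, $7\le D\le k\le N^{1/4}$ and $\kappa\le\e$. Also, $D$ is at least an absolute multiple of $\e^{-2}\log N$.

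The cube $\{-1,1\}^k$ carries the uniform probability. For $J\subset[k]$ we write $z^J=\prod_{j\in J}z_j$, and $\E_J$ for the conditional expectation given the coordinates in $J$. Finally, $\Sigma=\{\pm1,\dots,\pm N\}$, the symbol $\E_\sigma$ denotes the average over $\sigma\in\Sigma$, and $P_0$ is the uniform probability on $\Omega_0=\Sigma^k$.
\end{notation}

\begin{lemma}\label{le-q}
There are a function $q:\{-1,1\}^k\to[-\Lambda,\Lambda]$ and numbers $\bar q\in[0,2]$ and $\alpha\in[\rho/2,1]$ such that
$$
\E_{\{j\}}q=\bar q+\alpha z_j\quad(j\le k)\qquad\text{and}\qquad\|\E_Jq\|_1\le3\quad(|J|\le D).
$$
\end{lemma}

\begin{proof}
Let $p=\sum_{|J|\le d}\rho^{|J|}z^J$, and let $q$ be its truncation to $[-\Lambda,\Lambda]$. We have
$$
\|p\|_2^2\le\sum_{l\le d}\frac{(K\log N)^l}{l!}\le(40K)^d\sum_{l\ge0}\frac{(\frac1{40}\log N)^l}{l!}\le N^{1/20}.
$$
Hence $\|p-q\|_1\le\|p\|_2^2/\Lambda\le\e$. Since $q$ is symmetric in its variables, the first assertion holds with $|\bar q-1|\le\e$ and $|\alpha-\rho|\le\e$.

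Let $|J|\le D$. The function $\prod_{j\in J}(1+\rho z_j)$ is positive and has mean one. The square of its $L_2$-distance to $\E_Jp$ is at most
$$
\sum_{l>d}\frac{(D\rho^2)^l}{l!}\le\sum_{l>d}\frac{(d/3)^l}{l!}\le2^{-d}e^{2d/3}\le1.
$$
So $\|\E_Jp\|_1\le2$ and $\|\E_Jq\|_1\le3$.
\end{proof}

\begin{lemma}\label{le-theta}
There are signs $\theta_j(\sigma,i)$, for $j\in[k]$, $\sigma\in\Sigma$ and $i\in[N]$, such that $\theta_j(-\sigma,i)=-\theta_j(\sigma,i)$ and the following conditions hold.
\begin{enumerate}
\item[a)] $|\E_\sigma\theta_j(\sigma,i)\theta_j(\sigma,i')|\le N^{-1/3}$ for every $j$ and all $i\ne i'$.
\item[b)] Put $\theta(s,i)=(\theta_j(s_j,i))_{j\le k}$ for $s\in\Omega_0$, and
$$
Rx(s)=\frac1N\sum_{i=1}^Nx(i)\,q(\theta(s,i)).
$$
Then $P_0\{|Rx|>5\}\le2N^{-D/3}$ for every $x\in B_{\ell_\infty^N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the signs with $\sigma>0$ independently and uniformly. Condition a) fails with probability at most $2kN^2\exp(-N^{1/3}/2)$.

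Call $(s^1,\dots,s^r)\in\Omega_0^r$ a \emph{sunflower with kernel} $J$ if the points agree at every coordinate in $J$, while $|s^1_j|,\dots,|s^r_j|$ are pairwise different for every $j\notin J$. Fix such a sunflower with $|J|\le D$. The variables
$$
X_i=\Bigl|\frac1r\sum_{l=1}^rq(\theta(s^l,i))\Bigr|\qquad(i\le N)
$$
are independent and take values in $[0,\Lambda]$. Given the signs corresponding to the kernel, the $r$ terms in $X_i$ are independent with mean $\E_Jq$. Hence $\E X_i\le3+\Lambda/\sqrt r\le4$. So the inequality
\begin{equation}\label{eq-sun}
\frac1N\sum_{i=1}^NX_i\le5
\end{equation}
fails with probability at most $\exp(-2N^{3/4})$. There are at most $(2N)^{kr}\le\exp(2N^{1/2}\log(2N))$ sunflowers. We can therefore fix the signs so that a) holds and \eqref{eq-sun} holds for all sunflowers with $|J|\le D$.

Let $x\in B_{\ell_\infty^N}$ and $F=\{Rx>5\}$, and assume that $F$ is nonempty. By \eqref{eq-sun}, the set $F$ contains none of those sunflowers. We fix coordinates one at a time. Suppose that values have been fixed on a set $J$ with $|J|<D$, and let $F'$ be the set of points of $F$ with these values. Take a maximal family in $F'$ whose absolute values are pairwise different at every coordinate outside $J$. It has fewer than $r$ members. Each point of $F'$ agrees up to sign with one of them at some coordinate outside $J$. Thus, for some $j\notin J$ and $\sigma\in\Sigma$, at least $|F'|/(2kr)$ points of $F'$ have $s_j=\sigma$. We fix this value too.

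After $D$ steps we obtain $|F|(2kr)^{-D}\le(2N)^{k-D}$. Hence $P_0(F)\le(kr/N)^D\le N^{-D/3}$. The same applies to $-x$, which proves b).
\end{proof}

\begin{notation}
For $i\in[N]$, put
$$
\Omega^i=\{(i,s):s\in\Sigma^k,\ \theta(s,i)=(1,\dots,1)\}.
$$
Let $P_1$ be the uniform probability on $\Omega_1=\bigcup_i\Omega^i$. Under $P_1$ the index $i$ is uniform. Given $i$, the coordinates $s_j$ are independent, with densities $1+\theta_j(\cdot,i)$ with respect to the uniform probability on $\Sigma$.

Let $\Omega$ be the disjoint union of $\Omega_0$ and $\Omega_1$, with the probability $P=\frac12(P_0+P_1)$. The coordinates $s_j$ are defined on all of $\Omega$. We denote by $\V$ the space of functions on $\Omega$ of the form $\sum_{j\le k}f_j(s_j)$.
\end{notation}

The next lemma is the variant of \cite{FKN} mentioned in the introduction.

\begin{lemma}\label{le-FKN}
Let $y:\Omega\to\{-1,1\}$, and let $\delta$ be its distance to $\V$ in $L_2(P)$. There is an integer-valued $h\in\V$ with $\|y-h\|_{L_2(P)}\le20\delta$.
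\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{eq-comp}
\|f\|_{L_2(P)}\le2\|f\|_{L_2(P_0)}\qquad(f\in\V).
\end{equation}
Write $f=f_0+\sum_jf_j(s_j)$, with $f_0$ constant and $\E_\sigma f_j=0$, and put $v=\sum_j\E_\sigma f_j^2$. Under $P_1$ and given $i$, the variance of $f$ is at most $2v$. Its mean is $f_0+\sum_jm_j(i)$, where $m_j(i)=\E_\sigma f_j(\sigma)\theta_j(\sigma,i)$. By Lemma \ref{le-theta}.a), the matrix $\bigl(\frac1N\E_\sigma\theta_j(\sigma,i)\theta_j(\sigma,i')\bigr)_{i,i'}$ has norm at most $N^{-1}+N^{-1/3}\le1/k$. Therefore $\frac1N\sum_im_j(i)^2\le\frac1k\E_\sigma f_j^2$, and so $\frac1N\sum_i(\sum_jm_j(i))^2\le v$. Thus $\int f^2dP_1\le2f_0^2+4v\le4\int f^2dP_0$, which gives \eqref{eq-comp}.

If $\delta>1/10$, take $h=0$. Otherwise let $g=\sum_jg_j(s_j)$ be the orthogonal projection of $y$ onto $\V$. Then
$$
\gamma^2:=\int\dist(g,\Z)^2dP_0\le2\delta^2\le\frac1{50}.
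$$
Write $\E_\sigma e^{2\pi\mathrm ig_j}=a_je^{2\pi\mathrm ic_j}$ with $a_j\ge0$. By independence,
$$
\prod_ja_j\ge\int\cos(2\pi g)\,dP_0\ge1-2\pi^2\gamma^2\ge\frac12.
$$
Taking logarithms gives $\sum_j(1-a_j)\le4\pi^2\gamma^2$. Decompose $g_j=c_j+h_j+r_j$, with $h_j$ integer-valued and $|r_j|\le\frac12$. Then $1-a_j=\E_\sigma(1-\cos2\pi r_j)\ge8\E_\sigma r_j^2$, so $\sum_j\E_\sigma r_j^2\le5\gamma^2$.

It follows that $g=h'+c+g'$, where $h'\in\V$ is integer-valued, $c$ is a constant and $\|g'\|_{L_2(P_0)}\le\sqrt5\gamma$. In particular, $\dist(c,\Z)\le(1+\sqrt5)\gamma$. Let $h$ be the sum of $h'$ and the integer nearest to $c$. Then $\|g-h\|_{L_2(P_0)}\le(1+2\sqrt5)\gamma\le8\delta$. By \eqref{eq-comp}, $\|y-h\|_{L_2(P)}\le17\delta$.
\end{proof}

\begin{proposition}\label{pro-T}
There are a set $A$ with $|A|+N\le N^3$ and an operator $T:\ell_\infty(A)\oplus_\infty\ell_\infty^N\to L_1(P)$ with the following properties.
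\begin{enumerate}
\item[a)] $T\one_A=1$ and $\|T\|\le1+\kappa$.
\item[b)] If $S$ is an operator between the same spaces with $\|S\|\le1$ and $\int S\one_A\,dP=1$, then $\|S-\phi T\|>2\e$ for every function $\phi:\Omega\to[-1,1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Construction.} Since $\dim\V\le2Nk$, Carath\'eodory's theorem gives a set $A\subset\Omega$ with $|A|\le(2Nk)^2+1\le N^3-N$ and a probability $\nu$ on $A$ such that
$$
\int fg\,d\nu=\int fg\,dP\qquad(f,g\in\V).
$$
For $v\in\ell_\infty(A)$, define $Wv\in\V$ by requiring $\int f\,Wv\,dP=\int fv\,d\nu$ for all $f\in\V$. Then $W(f|_A)=f$ for every $f\in\V$.

For $x\in\ell_\infty^N$, define $Ux$ on $\Omega$ by
$$
Ux=\alpha x(i)\quad\text{on }\Omega^i,\qquad Ux=\frac{\bar q-\alpha}N\sum_ix(i)-Rx\quad\text{on }\Omega_0.
$$
For fixed $i$, the vector $\theta(s,i)$ is uniform on the cube under $P_0$. So Lemma \ref{le-q} gives, for every function $f$ on $\Sigma$ and every $j$,
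$$
\int f(s_j)Ux\,dP_0=-\frac\alpha N\sum_ix(i)\,\E_\sigma f(\sigma)(1+\theta_j(\sigma,i))=-\int f(s_j)Ux\,dP_1.
$$
Thus $Ux$ is orthogonal to $\V$ in $L_2(P)$. If $\|x\|\le1$, then $|Ux|\le\Lambda+2$ everywhere. By Lemma \ref{le-theta}.b), $|Ux|\le7$ outside a set of $P$-measure at most $N^{-D/3}$. Hence
\begin{equation}\label{eq-tail}
\|(|Ux|-7)_+\|_{L_2(P)}\le\kappa.
\end{equation}
We put $T(v,x)=Wv+\tau Ux$, with $\tau=1/6000$.

\emph{Proof of} a). Clearly $T\one_A=1$. Let $\|v\|,\|x\|\le1$, let $y$, $\delta$ and $h$ be as in Lemma \ref{le-FKN}, and let $g$ be the projection of $y$ onto $\V$. Then
$$
\int y\,Wv\,dP=\int gv\,d\nu\le\|g\|_{L_2(P)}=\sqrt{1-\delta^2}\le1-\frac{\delta^2}2.
$$
Since $y-h$ is integer-valued, $|y-h|\le|y-h|^2$. By orthogonality and \eqref{eq-tail},
$$
\int y\,Ux\,dP=\int(y-h)Ux\,dP\le7\|y-h\|_2^2+\kappa\|y-h\|_2\le2800\delta^2+20\kappa.
$$
Therefore $\int y\,T(v,x)\,dP\le1+\kappa$ for every choice of signs $y$, as required.

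\emph{Proof of} b). Suppose that $\|S-\phi T\|\le2\e$, and put $g=S\one_A$. As in Lemma \ref{le-face}, for $x\in B_{\ell_\infty^N}$ we have $\int Sx\,dP=0$ and $g\pm Sx\ge0$. Thus
\begin{equation}\label{eq-dom}
|Sx|\le\|x\|g\quad(x\in\ell_\infty^N),\qquad\|g-\phi\|_1\le2\e,\qquad\int\phi\,dP\ge1-2\e.
\end{equation}
We will also use the following fact. If $(v_l)$ are indicators of disjoint sets of coordinates and $(y_l)$ are indicators of disjoint subsets of $\Omega$, then
\begin{equation}\label{eq-diag}
\Bigl|\sum_l\int y_l\,(S-\phi T)v_l\,dP\Bigr|\le2\e.
\end{equation}
To see this, test $S-\phi T$ on $\sum\pm v_l$ and $\sum\pm y_l$, with the same signs, and average over the signs.

Let $\chi_{j\sigma}\in\V$ be the indicator of $\{s_j=\sigma\}$, and put $z_{j\sigma}=\theta_j(\sigma,\cdot)\in\ell_\infty^N$. We compare the two numbers
$$
\Theta=\sum_i\int_{\Omega^i}Se_i\,dP\qquad\text{and}\qquad\Theta'=\frac1k\sum_{j,\sigma}\int\chi_{j\sigma}\,Sz_{j\sigma}\,dP,
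$$
where $(e_i)$ is the basis of $\ell_\infty^N$. By \eqref{eq-diag} and \eqref{eq-dom},
\begin{equation}\label{eq-1}
\Theta\ge\tau\alpha\int_{\Omega_1}\phi\,dP-2\e\ge\frac{\tau\alpha}4-2\e.
\end{equation}

Next fix $j$ and $\sigma$, and write $\chi=\chi_{j\sigma}$ and $v=\chi|_A$. Since $\|S\|\le1$,
$$
\int(1-2\chi)\,S(\one_A-2v,-z_{j\sigma})\,dP\le1.
$$
Expanding and using $\int Sz_{j\sigma}\,dP=0$, we get
$$
\int\chi\,Sz_{j\sigma}\,dP\le\int Sv\,dP+\int\chi g\,dP-2\int\chi\,Sv\,dP.
$$
Now sum over $\sigma$. Each of the first two terms on the right adds up to $1$. Since $Tv=\chi$, inequality \eqref{eq-diag} gives $\sum_\sigma\int\chi\,Sv\,dP\ge\int\phi\,dP-2\e\ge1-4\e$. Averaging over $j$, we obtain
\begin{equation}\label{eq-2}
\Theta'\le8\e.
\end{equation}

Finally, for $\omega\in\Omega$ with coordinates $s_j$, define $w_\omega\in\ell_\infty^N$ by
$$
w_\omega(i)=\one_{\Omega^i}(\omega)-\frac1k\sum_j\theta_j(s_j,i).
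$$
Then $\Theta-\Theta'=\int Sw_\omega(\omega)\,dP(\omega)$. On $\Omega_0$, each $w_\omega(i)$ is an average of $k$ independent centered signs. On $\Omega^i$ we have $w_\omega(i)=0$. There, for $i'\ne i$, the value $w_\omega(i')$ is an average of $k$ independent signs whose means have modulus at most $N^{-1/3}$, by Lemma \ref{le-theta}.a). Hence $\|w_\omega\|\le1$, and \eqref{eq-max} gives
$$
\int\|w_\omega\|\,dP\le N^{-1/3}+\sqrt{2\log(2N)/k}\le2\e.
$$
By \eqref{eq-dom},
\begin{equation}\label{eq-3}
\Theta-\Theta'\le\int g(\omega)\|w_\omega\|\,dP\le4\e.
\end{equation}
Inequalities \eqref{eq-1}, \eqref{eq-2} and \eqref{eq-3} yield $\tau\alpha/4\le14\e$. But $\tau\alpha/4\ge\tau\rho/8>20\e$, a contradiction.
\end{proof}

A Banach lattice $Y$ has a \emph{nontrivial upper estimate} if there are $p>1$ and $M$ such that $\|\sum y_j\|\le M(\sum\|y_j\|^p)^{1/p}$ for all finite disjoint families. By \cite[Theorem 1.f.12]{LT}, this fails exactly when, for every $m$ and $\delta>0$, there are disjoint $f_1,\dots,f_m\in B_Y$ such that $\|\sum a_jf_j\|\ge(1-\delta)\sum|a_j|$ for all scalars $a_j$.

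\begin{theorem}\label{teo-lattice}
There are absolute constants $c,\e_0>0$ with the following property. If $Y$ is a real Banach lattice with no nontrivial upper estimate, $0<\e\le\e_0$ and $n\ge\e^{-100}$, then
$$
\eta(\ell_\infty^n,Y)(\e)\le\exp\bigl(-c\e^{-2}\log^2n\bigr).
$$
\end{theorem}

\begin{proof}
Take $N=\lfloor n^{1/3}\rfloor\ge n^{1/5}\ge\e^{-20}$, and let $T$ be given by Proposition \ref{pro-T}. We regard its domain as a coordinate subspace of $\ell_\infty^n$, and extend $T$ by zero on the other coordinates. Choose disjoint vectors $(f_\omega)_{\omega\in\Omega}$ in $B_Y$ as above, with $\delta=\kappa$. Define $\iota:L_1(P)\to Y$ by $\iota f=\sum_\omega P(\omega)f(\omega)f_\omega$. For $x_0=\one_A$ we have
$$
1-\kappa\le\|\iota Tx_0\|\le\|\iota T\|\le1+\kappa.
$$

Suppose that $\eta(\ell_\infty^n,Y)(\e)>2\kappa$. Applying Definition \ref{def-BPB} to $\iota T/\|\iota T\|$, we find $S$, $u$ and $y^*\in S_{Y^*}$ with
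$$
y^*(Su)=\|S\|=\|u\|=1,\qquad\|u-x_0\|<\e,\qquad\|S-\iota T\|<\e+\kappa\le2\e.
$$
The element $S^*y^*$ of $\ell_1^n$ attains its norm at $u$. So it is supported where $|u(i)|=1$, and it has the sign of $u(i)$ there. Hence it is nonnegative and supported in $A$, and $y^*(Sx_0)=1$.

The lattice $Y^{**}$ is Dedekind complete. Thus there are mutually disjoint band projections $\Pi_\omega$ on $Y^{**}$, with sum the identity, such that $\Pi_\omega f_\omega=f_\omega$. Define $Q:Y\to L_1(P)$ by
$$
Qy(\omega)=\frac{(\Pi_\omega y)(y^*)}{P(\omega)}.
$$
Every operator $\sum\pm\Pi_\omega$ is an isometry, so $\|Q\|\le1$. Moreover $\int Qy\,dP=y^*(y)$, and $Q\iota f=\phi f$ with $\phi(\omega)=y^*(f_\omega)$. The restriction of $QS$ to the original domain of $T$ now contradicts Proposition \ref{pro-T}.b).

We conclude that $\eta(\ell_\infty^n,Y)(\e)\le2\kappa\le N^{-D/12}$. The result follows, since $D$ is at least an absolute multiple of $\e^{-2}\log n$.
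\end{proof}

An infinite-dimensional space $L_1(\mu)$ has no nontrivial upper estimate. So Theorems \ref{teo-lower} and \ref{teo-lattice} give the main result.

\begin{theorem}\label{teo-main}
There are absolute constants $c,C,\e_0>0$ such that, for every infinite-dimensional real space $L_1(\mu)$, every $0<\e\le\e_0$ and every $n\ge\e^{-100}$,
$$
\exp\bigl(-C\e^{-2}\log^2n\bigr)\le\eta(\ell_\infty^n,L_1(\mu))(\e)\le\exp\bigl(-c\e^{-2}\log^2n\bigr).
$$
\end{theorem}

\section{Spaces $Y$ such that the pair $(c_0,Y)$ has the Bishop-Phelps-Bollob\'as property}

Every Banach space can be renormed to have property $\beta$ \cite{Par}. So the BPBp for $(c_0,Y)$ places no isomorphic restriction on a general space $Y$. For lattice norms the situation is different.

\begin{corollary}\label{cor-super}
Let $Y$ be a real Banach lattice.
\begin{enumerate}
\item[1)] If $(c_0,Y)$ has the BPBp, then $Y$ has a nontrivial upper estimate.
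\item[2)] If $Y$ has finite cotype, then $Y$ has an equivalent lattice norm for which $(c_0,Y)$ has the BPBp if and only if $Y$ is superreflexive.
\end{enumerate}
\end{corollary}

\begin{proof}
Assertion 1) follows from \eqref{eq-c0} and Theorem \ref{teo-lattice}. A lattice of finite cotype has a nontrivial lower estimate, and a superreflexive lattice has a nontrivial upper estimate \cite[Theorem 1.f.12]{LT}. A lattice with both estimates has an equivalent uniformly convex lattice norm \cite[Theorems 1.f.1 and 1.f.7]{LT}. Now 2) follows from 1) and \cite[Corollary 2.6]{Kim}.
\end{proof}

For instance, the BPBp fails for $(c_0,Y)$ when $Y$ is any lattice renorming of $\ell_1$, of a Lorentz space $d(w,1)$, or of the reflexive Tsirelson space of Figiel and Johnson.

From now on the scalars may be real or complex. Recall that a complex space $Y$ is \emph{$\C$-uniformly convex} if
$$
\inf\Bigl\{\max_{|\lambda|\le1}\|y+\lambda z\|:\|y\|=1,\ \|z\|=t\Bigr\}>1\qquad\text{for every }t>0.
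$$
To treat Lebesgue-Bochner spaces we need a simpler relative of the operator $U$ of Section 3. It is almost bounded by $1$, but it is far from every operator with a pointwise bound close to $1$.

\begin{lemma}\label{le-U}
Let $1\le p<\infty$ and $0<\delta<1$. There are a finite probability space $(\Omega,P)$, an integer $N$ and an operator $U:\ell_\infty^N\to L_1(P)$ such that
\begin{enumerate}
\item[a)] $\int Ux\,dP=0$ and $\|(|Ux|-1)_+\|_p\le\delta$ for every $x\in B_{\ell_\infty^N}$;
\item[b)] if $t\ge0$, $V:\ell_\infty^N\to L_1(P)$ is linear and $|Vx|\le g$ for all $x\in B_{\ell_\infty^N}$, then
$$
\frac t{8\sqrt p}\le\|V-tU\|+\|g-1\|_1+\delta.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho=1/(2\sqrt p)$ and $\gamma=\delta^p$, and fix $d\ge1$ with $\rho^d\le\gamma$. Let $\Omega=\{-1,1\}^k$, with the uniform probability. Let $\mathcal H$ be the real span of the functions $s^J$ with $|J|\le d$, and let $N=\lceil16\gamma^{-2}\dim\mathcal H\rceil$. Since $\dim\mathcal H\le(k+1)^d$, we can fix $k$ so large that $\sqrt{2\log(2N)/k}\le\delta$. There are points $\theta_1,\dots,\theta_N\in\Omega$ such that
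\begin{equation}\label{eq-MZ}
\frac1N\sum_i|h(\theta_i)|\le\|h\|_1+\gamma\|h\|_2\qquad(h\in\mathcal H).
\end{equation}
Indeed, choose them independently and uniformly. By symmetrization and contraction \cite[Lemma 6.3 and Theorem 4.12]{LeTa}, the expected supremum of $\frac1N\sum_i|h(\theta_i)|-\|h\|_1$ over $\|h\|_2\le1$ is at most $4\sqrt{\dim\mathcal H/N}\le\gamma$.

Let $T_\rho$ be the operator with $T_\rho s^J=\rho^{|J|}s^J$. It is a contraction on $L_1$. By the hypercontractive inequality \cite[Chapter 9]{OD}, it is also a contraction from $L_2$ to $L_{2p}$. Define
$$
R_0x=\sum_{|J|\le d}\Bigl(\frac1N\sum_ix(i)\theta_i^J\Bigr)s^J,\qquad R=T_\rho R_0,\qquad Ux=\frac14\Bigl(Rx-\int Rx\,dP\Bigr).
$$

Let $x$ be real with $\|x\|\le1$. By \eqref{eq-MZ}, $\|R_0x\|_2^2=\frac1N\sum_ix(i)R_0x(\theta_i)\le2\|R_0x\|_2$. Hence $\|Rx\|_{2p}\le2$. Put $f=\operatorname{sign}(Rx)(|Rx|-1)_+$, and let $h$ be the orthogonal projection of $T_\rho f$ onto $\mathcal H$. Then $\|h\|_2\le\|f\|_2$ and $\|h\|_1\le\|f\|_1+\gamma\|f\|_2$. By \eqref{eq-MZ} again,
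$$
\|f\|_1+\|f\|_2^2=\int f\,Rx\,dP=\frac1N\sum_ix(i)h(\theta_i)\le\|f\|_1+2\gamma\|f\|_2.
$$
So $\|f\|_2\le2\gamma$. The Cauchy-Schwarz inequality gives $\|f\|_p^p\le\|f\|_2\|f\|_{2p}^{p-1}\le(2\delta)^p$. Since $|Ux|\le\frac12+\frac14|f|$, assertion a) follows. In the complex case we apply this to the real and imaginary parts of $x$.

For b), put $z_j=(\theta_i(j))_{i\le N}$ and $\Theta(V)=\frac1k\sum_j\int s_j\,Vz_j\,dP$. Then $|\Theta(V)|\le\|V\|$ for every operator $V$, and $\Theta(U)=\rho/4$. The vectors $w_s=\frac1k\sum_js_jz_j$ lie in the unit ball, and $\int\|w_s\|\,dP\le\delta$ by \eqref{eq-max}. If $V$ is as in b), then
$$
|\Theta(V)|=\Bigl|\int Vw_s(s)\,dP(s)\Bigr|\le\int g(s)\|w_s\|\,dP\le\|g-1\|_1+\delta.
$$
This proves b).
\end{proof}

\begin{theorem}\label{teo-Bochner}
Let $Y$ be a nonzero Banach space, let $1\le p<\infty$, and assume that $L_p(\mu)$ is infinite-dimensional.
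\begin{enumerate}
\item[1)] In the real case, $(c_0,L_p(\mu,Y))$ has the BPBp if and only if $p>1$ and $Y$ is uniformly convex.
\item[2)] In the complex case, $(c_0,L_p(\mu,Y))$ has the BPBp if and only if $Y$ is $\C$-uniformly convex.
\end{enumerate}
\end{theorem}

\begin{proof}
The sufficiency is known. Under the condition in 1), the space $L_p(\mu,Y)$ is uniformly convex \cite{Day}, and \cite[Corollary 2.6]{Kim} applies. In the complex case, $\C$-uniform convexity is equivalent to uniform PL-convexity \cite{Di}, which passes from $Y$ to $L_p(\mu,Y)$ \cite{DGT}. So \cite[Theorem 2.4]{Ac} applies.

Assume now that the pair has the BPBp but $Y$ is not uniformly convex (in the complex case, not $\C$-uniformly convex). Then there is $t\in(0,1]$ such that, for every $\delta>0$, we can find $y,z\in Y$ with
\begin{equation}\label{eq-yz}
\|y\|=1,\qquad\|z\|=t\qquad\text{and}\qquad\|y+\lambda z\|\le1+\delta\quad(|\lambda|\le1).
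\end{equation}
Put $\e=t/(32\sqrt p)$. Fix $\delta\le\e/5$ with $2\delta<\eta(c_0,L_p(\mu,Y))(\e)$, and take $U$ from Lemma \ref{le-U}. Choose disjoint sets $(G_s)_{s\in\Omega}$ of finite positive measure, and define
$$
\iota f=\sum_s\Bigl(\frac{P(s)}{\mu(G_s)}\Bigr)^{1/p}f(s)\one_{G_s},\qquad QH(s)=\Bigl(\frac{\mu(G_s)}{P(s)}\Bigr)^{1/p}\frac1{\mu(G_s)}\int_{G_s}H\,d\mu.
$$
Both for scalar and for $Y$-valued functions, $\iota$ is an isometry from $L_p(P)$ into $L_p(\mu)$, the map $Q$ is a contraction in the opposite direction, and $Q\iota$ is the identity.

Denote the first basis vector of $c_0$ by $e_0$, and identify the span of the next $N$ basis vectors with $\ell_\infty^N$. Define $T(ae_0+x)=\iota(ay+(Ux)z)$, and let $T$ vanish on the remaining coordinates. By \eqref{eq-yz} and Lemma \ref{le-U}.a),
\begin{equation}\label{eq-normT}
1=\|Te_0\|\le\|T\|\le1+2\delta.
\end{equation}
So there are $S$ and $u$ of norm one with $\|Su\|=1$, $\|u-e_0\|<\e$ and $\|S-T\|<\e+2\delta$. If $\psi$ is a norming functional for $Su$, then $S^*\psi$ is supported on the first coordinate. Thus $F=Se_0$ satisfies $\|F\|=\|F\pm Sx\|=1$ for every $x\in B_{\ell_\infty^N}$. In the pointwise inequality
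$$
2\|F(\cdot)\|\le\|F(\cdot)+Sx(\cdot)\|+\|F(\cdot)-Sx(\cdot)\|,
$$
the left side has $L_p$-norm $2$ and the right side has norm at most $2$. So equality holds almost everywhere. The right side also dominates $2\|Sx(\cdot)\|$, and hence $\|Sx(\cdot)\|\le\|F(\cdot)\|$ almost everywhere.

Take $z^*\in S_{Y^*}$ with $z^*(z)=t$, and put $Vx=z^*\circ QSx$ and $g=Q(\|F(\cdot)\|)$. Then $|Vx|\le g$ on the unit ball. Both $\|V-tU\|$ and $\|g-1\|_1$ are at most $\|S-T\|$. Lemma \ref{le-U}.b) now gives $4\e\le2\e+5\delta\le3\e$, which is absurd.

It remains to exclude $p=1$ in the real case. Take $y=z\in S_Y$ and $t=1$. By Lemma \ref{le-U}.a),
$$
\int|1+Ux|\,dP=1+2\int(1+Ux)_-\,dP\le1+2\delta\qquad(\|x\|\le1).
$$
So \eqref{eq-normT} still holds, and the rest of the argument is unchanged.
\end{proof}

In particular, $(c_0,\ell_2(\ell_\infty^2))$ fails the BPBp for both scalar fields, although the range is isomorphic to a Hilbert space. Our last result shows that no such failure occurs with a finite-dimensional range. The proof uses averaging operators, as in \cite{DGMM}. The point here is that the number of classes in the partition can be bounded in advance.

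\begin{theorem}\label{teo-finite}
Let $Y$ be a real or complex finite-dimensional space. Then $\inf_n\eta(\ell_\infty^n,Y)(\e)>0$ for every $0<\e<1$. Consequently, $(C_0(L),Y)$ has the BPBp for every locally compact Hausdorff space $L$.
\end{theorem}

\begin{proof}
Let $m=\dim Y$. An Auerbach basis shows that $\sum_i\|Te_i\|\le m\|T\|$ for every $T:\ell_\infty^n\to Y$. Cover $S_Y$ by finitely many sets of diameter at most $\e/(4m)$, and cover the scalars of modulus at most one by finitely many convex sets of diameter at most $\e/2$. Let $N$ be the product of the cardinalities of the two covers. By \cite[Proposition 2.4]{AAGM}, we can choose $0<\eta<\e/4$ smaller than $\eta(\ell_\infty^l,Y)(\e/4)$ for all $l\le N$.

Let $T:\ell_\infty^n\to Y$ and $x_0$ have norm one, with $y^*(Tx_0)>1-\eta$ for some $y^*\in S_{Y^*}$. After rotating the coordinates, we may assume that $c_i=y^*(Te_i)\ge0$. Write $Te_i=\|Te_i\|y_i$ with $y_i\in S_Y$. Partition $[n]$ into $l\le N$ classes, on each of which $y_i$ and $x_0(i)$ stay in fixed sets of the two covers.

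Let $J:\ell_\infty^l\to\ell_\infty^n$ be the isometry onto the vectors that are constant on the classes. Let $E:\ell_\infty^n\to\ell_\infty^l$ average over each class with weights $\|Te_i\|$. Let $\xi\in\ell_\infty^l$ be the vector of averages of $x_0$ over the classes with weights $c_i$. If all the weights in a class vanish, we use equal weights. Then $EJ$ is the identity, $\|J\xi-x_0\|\le\e/2$ and $y^*(TJ\xi)=y^*(Tx_0)$.

If $\|x\|\le1$, then $v=x-JEx$ has norm at most $2$, and $\sum v(i)\|Te_i\|=0$ over each class. Hence
$$
\|Tv\|\le\frac\e{4m}\sum_i|v(i)|\,\|Te_i\|\le\frac\e2.
$$
So $\|T-TJE\|\le\e/2$. Normalizing $TJ$ and $\xi$ moves each of them by less than $\eta$. By the choice of $\eta$, there are $S_0$ and $u_0$ of norm one such that
$$
\|S_0u_0\|=1,\qquad\|S_0-TJ\|<\e/2\qquad\text{and}\qquad\|u_0-\xi\|<\e/2.
$$
Then $S=S_0E$ and $u=Ju_0$ satisfy Definition \ref{def-BPB}, and $\eta$ does not depend on $n$.

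By \cite[Lemma 3.2 and Theorem 3.1]{DGMM}, a common function for the pairs $(\ell_\infty^n,Y)$ gives the BPBp for compact operators from $C_0(L)$ to $Y$. Here every operator is compact, so the proof is complete.
\end{proof}

\end{document}
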